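\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\mass}{\operatorname{mass}}
\newcommand{\gen}{\operatorname{genus}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tw}{{I\hspace{-.1em}I_{1,1}}}
\newcommand{\Vt}{{\tilde{V}}}
\newcommand{\Wt}{{\tilde{W}}}

\begin{document}

\begin{center}
{\LARGE\bf Reflections and the mass formula\\[1mm] for vertex algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{8mm}

\noindent
\textbf{Abstract.}
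We give a short proof of Moriwaki's mass formula for genera of vertex algebras, using no representation theory. The required tensor decompositions come from an automorphism which exchanges two hyperbolic planes, and this automorphism is built from reflections. The proof also shows that the finite index hypothesis in the formula is always satisfied.

\vspace*{8mm}

\section*{Introduction}

The analogy with even lattices is a useful guide in the classification of vertex algebras. Positive-definite lattices fall into genera, and the mass
$\mass(L)=\sum_{M\in\gen(L)}1/|\Aut M|$
of a genus can be computed from local data \cite{CS}. Moreover, $L$ and $M$ belong to one genus exactly when $L\oplus\tw\cong M\oplus\tw$, where $\tw$ is the hyperbolic plane.

Y.~Moriwaki \cite{Mo} carried these notions over to good VH pairs, which are vertex algebras with a distinguished Heisenberg subspace satisfying a non-degeneracy condition. Such a pair $V$ has a maximal lattice $L_V$, and its automorphisms induce a subgroup $G_V\subset\Aut L_V$. Put $\Vt=V\otimes V_\tw$. The genus of $V$ consists of the pairs $W$ with $\Wt\cong\Vt$. His mass formula \cite[Theorem 4.16]{Mo} states that
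\[
\sum_{W\in\gen(V)}\frac1{|G_W|}=\mass(L_V)\,[\Aut(L_V\oplus\tw):G_\Vt]
\]
when $L_V$ is positive-definite and the index is finite. In this paper we prove it for every good VH pair with $L_V$ positive-definite, and the finiteness of the index becomes part of the conclusion (Theorem \ref{mass}).

The difficulty is to show that each hyperbolic plane $S$ in the maximal lattice of a pair $U$ gives a decomposition $U\cong W\otimes V_\tw$. In \cite{Mo}, a subalgebra $V_S\subset U$ is first constructed by means of an associative algebra of vacuum vectors, the cohomological classification of twisted group algebras and a pair of adjoint functors. It is then split off by using the fact that every $V_\tw$-module is a direct sum of copies of $V_\tw$, a theorem of C.~Dong, H.~Li and G.~Mason (\cite{D}, \cite[Theorem 3.16]{DLM}).

We need neither step. The maximal lattice of $U\otimes V_\tw$ contains two orthogonal hyperbolic planes, $\tw$ and $S$. Their commutants are
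\[
U\qquad\text{and}\qquad W\otimes V_\tw,
\]
where $W$ is the commutant of $S$ in $U$. Hence \emph{any automorphism which exchanges the two planes restricts to the desired isomorphism}. After adding an auxiliary lattice, the exchange becomes a product of reflections in vectors of norm $2$, and each such reflection lifts by the usual $\mathfrak{sl}_2$ formula.

For strongly rational vertex operator algebras, S.~M\"oller and B.~Rayhaun \cite{MR}, following G.~H\"ohn \cite{H}, describe the genus through simple current extensions and rewrite the index in Moriwaki's formula in terms of the Heisenberg commutant. We assume neither rationality nor a grading.

Several of our tools have earlier sources. The definitions, the statements of Lemmas \ref{leading} and \ref{tensor}, and the plan of counting commutants one lattice at a time come from \cite{Mo}. Lemma \ref{stable} is an elementary stable form of M.~Kneser's theorem on generation by reflections \cite{Kn}, and its proof resembles that of Eichler's criterion \cite[Proposition 3.3]{GHS}. The formula which lifts a reflection is classical \cite[Lemma 3.8]{Ka}; it is used, for graded vertex algebras, in the last section of \cite{Mo}. Nilpotent fields are used to obtain nilpotent modes in \cite[Theorem 3.7]{DLM}. Finally, deriving a tensor decomposition from an inner flip is a familiar idea for operator algebras (cf.\ \cite{ER}). None of these results is assumed below. We use without proof only the standard facts recalled in Section \ref{sec_pre}.

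\vspace{3mm}

{\it Organization of the paper}\quad
Section \ref{sec_pre} fixes the notation. In Section \ref{sec_VH}, we show that an isometry of a non-degenerate lattice $N\subset L_V$ lifts to $V$ whenever it acts trivially on $N^\vee/N$. In Section \ref{sec_genus}, we deduce the tensor decomposition and obtain the mass formula from one bijection. The final section, which is not needed for the main theorem, treats conformal vectors.

\tableofcontents

\section{Preliminaries}\label{sec_pre}

This section recalls standard material from \cite{Bo,LL,CS}. Vertex algebras are defined over $\C$.

\subsection{Vertex algebras}
Let $V$ be a vertex algebra with vacuum $\1$, fields $Y(a,z)=\sum_n a(n)z^{-n-1}$ and translation operator $Ta=a(-2)\1$. The operator $T$ is a derivation of all the products, and $(Ta)(n)=-na(n-1)$. For $a,b\in V$ we have
\begin{align}
[a(m),b(n)]&=\sum_{i\ge0}\binom mi (a(i)b)(m+n-i),\label{comm}\\
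(a(-1)b)(n)&=\sum_{i\ge0}\bigl(a(-1-i)b(n+i)+b(n-1-i)a(i)\bigr),\label{normal}\\
a(n)b&=\sum_{i\ge0}(-1)^{n+1+i}\frac{T^i}{i!}\,b(n+i)a.\label{skew}
\end{align}
By \eqref{comm}, $a(0)$ is a derivation, so $\exp a(0)$ is an automorphism if $a(0)$ is locally nilpotent. Again by \eqref{comm}, the {\it commutant}
\[
C_V(E)=\{v\in V\mid a(n)v=0\text{ for all }a\in E,\ n\ge0\}
\]
of a subset $E\subset V$ is a vertex subalgebra.

\subsection{Lattices}
A {\it lattice} is a free abelian group $L$ of finite rank with an integral symmetric bilinear form. It is {\it even} if all norms $(x,x)$ are even. If $L$ is non-degenerate, it has finite index in its dual $L^\vee\subset\Q\otimes L$, and it is {\it unimodular} if $L^\vee=L$. A {\it root} is a vector $r\in L$ of norm $2$, and its {\it reflection} is $s_r(x)=x-(x,r)r$. We write $\tw$ for the even unimodular lattice of signature $(1,1)$.

Let $L$ be even and positive-definite. The set $\gen(L)$ of isomorphism classes of lattices which are isomorphic to $L$ over $\mathbb R$ and over every $\Z_p$ is finite, and
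\begin{equation}\label{genus}
M\in\gen(L)\iff M\oplus\tw\cong L\oplus\tw
\end{equation}
(see \cite[Chapter 15]{CS} or \cite[Corollaries 1.9.4 and 1.13.4]{Ni}). We put $\mass(L)=\sum_{M\in\gen(L)}1/|\Aut M|$.

Let $K$ be a non-degenerate even lattice and $H_K=\C\otimes K$. The lattice vertex algebra of $K$ is
\[
V_K=\bigoplus_{\la\in K}\mathrm{Sym}\Bigl(\bigoplus_{n\ge1}H_K(-n)\Bigr)e^\la,\qquad e^0=\1,
\]
and $h\in H_K$ is identified with $h(-1)\1$. We have $Te^\la=\la(-1)e^\la$ and $Y(e^\la,z)e^\mu\ne0$ for $\la,\mu\in K$. On the summand indexed by $\la$, the mode $h(0)$ is the scalar $(h,\la)$, while $h(n)$ for $n\ge1$ is the derivation $h'(-m)\mapsto n\delta_{m,n}(h,h')$. A polynomial whose partial derivatives all vanish is constant. Therefore, for any vertex algebra $V$ and any $\la\in H_K$,
\begin{equation}\label{vacuum}
\{x\in V\otimes V_K\mid h(n)x=\delta_{n,0}(h,\la)x\text{ for }h\in H_K,\ n\ge0\}=V\otimes e^\la,
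\end{equation}
where $e^\la=0$ if $\la\notin K$. In particular, identifying $V$ with $V\otimes\1$, we have
\begin{equation}\label{cancel}
C_{V\otimes V_K}(K)=V.
\end{equation}

\section{VH pairs and reflections}\label{sec_VH}

In this section we construct automorphisms of a good VH pair. Section \ref{sub_good} contains the definitions. Reflections are lifted in Section \ref{sub_refl}, and more general isometries in Section \ref{sub_lift}.

\subsection{Good VH pairs and maximal lattices}\label{sub_good}
A {\it VH pair} is a vertex algebra $V$ together with a finite-dimensional subspace $H_V$, carrying a non-degenerate symmetric bilinear form, such that
\[
h(n)h'=\delta_{n,1}(h,h')\1\qquad(h,h'\in H_V,\ n\ge0).
\]
Thus $H_V$ generates a Heisenberg vertex algebra. An isomorphism of VH pairs $V\to W$ is a vertex algebra isomorphism which maps $H_V$ onto $H_W$, necessarily isometrically. We regard $V\otimes V_K$ as a VH pair with the subspace $H_V\oplus H_K$.

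For $\al\in H_V$, let $\Omega_V^\al$ be the space of all $v\in V$ such that
\[
h(n)v=\delta_{n,0}(h,\al)v\quad(h\in H_V,\ n\ge0),\qquad Tv=\al(-1)v.
\]
The pair is {\it good} if $\Omega_V^0=\C\1$ and $Y(v,z)w\ne0$ for all $\al,\be\in H_V$ and all non-zero $v\in\Omega_V^\al$, $w\in\Omega_V^\be$. The {\it maximal lattice} of a good pair is
\[
L_V=\{\al\in H_V\mid \Omega_V^\al\ne0\text{ and }\Omega_V^{-\al}\ne0\}.
\]

\begin{lem}\label{leading}
Let $v\in\Omega_V^\al$ and $w\in\Omega_V^\be$ satisfy $Y(v,z)w\ne0$, and let $k$ be the largest integer such that $u=v(k)w$ is non-zero. Then
\[
k=-(\al,\be)-1,\qquad v(k-1)w=\al(-1)u,\qquad u\in\Omega_V^{\al+\be}.
\]
\end{lem}

\begin{proof}
By \eqref{normal}, the $(n+1)$-th mode of the equation $Tv=\al(-1)v$ is
\begin{equation}\label{ode}
-(n+1)v(n)=\sum_{i\ge1}\al(-i)v(n+i)+\sum_{i\ge0}v(n-i)\al(i).
\end{equation}
Applied to $w$, this reads $-(n+1+(\al,\be))v(n)w=\sum_{i\ge1}\al(-i)v(n+i)w$. The cases $n=k$ and $n=k-1$ give the first two assertions.

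By \eqref{comm}, $[h(n),v(k)]=(h,\al)v(n+k)$ for $h\in H_V$ and $n\in\Z$. Hence $h(n)u=\delta_{n,0}(h,\al+\be)u$ for $n\ge0$, and
\begin{align*}
Tu&=-kv(k-1)w+v(k)\be(-1)w\\
&=-(k+(\al,\be))v(k-1)w+\be(-1)u=(\al+\be)(-1)u.\qedhere
\end{align*}
\end{proof}

\begin{rem}
Our definitions agree with those of \cite{Mo}. There the last condition on $\Omega_V^\al$ is $Tv=\omega_H(0)v$, where $\omega_H=\frac12\sum_jh_j(-1)h_j$ for an orthonormal basis $\{h_j\}$ of $H_V$. Under the other conditions, $\omega_H(0)v=\al(-1)v$ by \eqref{normal}. Goodness is expressed there by the non-vanishing of the leading coefficient $u$.
\end{rem}

Let $V$ be good. By Lemma \ref{leading}, $L_V$ is a subgroup of $H_V$ on which the form is integral. It is even, since for $w=v$ the identity \eqref{skew} gives $u=(-1)^{(\al,\al)}u$. If $L_V$ is positive-definite, it is free of finite rank, because pairing with vectors $a_1,\dots,a_n\in L_V$ which span $\C L_V$ embeds it in $\Z^n$. Isomorphisms of good VH pairs preserve maximal lattices. We denote by $G_V$ the image in $\Aut L_V$ of the automorphism group of the VH pair $V$.

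\begin{lem}\label{tensor}
Let $V$ be a VH pair and $K$ a non-degenerate even lattice. Then $V\otimes V_K$ is good if and only if $V$ is good, and in that case $L_{V\otimes V_K}=L_V\oplus K$.
\end{lem}

\begin{proof}
By \eqref{vacuum} and $Te^\la=\la(-1)e^\la$, we have $\Omega_{V\otimes V_K}^{\al+\la}=\Omega_V^\al\otimes e^\la$ for $\al\in H_V$ and $\la\in H_K$. For $\la,\mu\in K$, the Laurent series $Y(v,z)w\otimes Y(e^\la,z)e^\mu$ is non-zero exactly when $Y(v,z)w$ is. Both assertions follow.
\end{proof}

\subsection{Reflections}\label{sub_refl}

\begin{lem}\label{reflection}
Let $V$ be a good VH pair and $r\in L_V$ a root. Then some automorphism of $V$ restricts to $s_r$ on $H_V$.
\end{lem}

\begin{proof}
Choose non-zero vectors $e\in\Omega_V^r$ and $f\in\Omega_V^{-r}$. By Lemma \ref{leading}, $e(n)e=f(n)f=0$ for $n\ge-2$ and $e(n)f=0$ for $n\ge2$. After rescaling $f$, the same lemma gives $e(1)f=\1$ and $e(0)f=r$. By \eqref{skew},
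\[
f(0)e=-r,\qquad e(0)h=-(h,r)e,\qquad f(0)h=(h,r)f\qquad(h\in H_V).
\]

We claim that $e(0)$ is locally nilpotent. The modes $e(n)$ commute by \eqref{comm}. Fix $v\in V$, and let $R$ be the commutative unital algebra which they generate, modulo the annihilator of $v$. Then $Y(e,z)$ defines an element of $R((z))$, whose square is zero by \eqref{normal} and $e(-1)e=0$. Laurent series over a domain form a domain, so the coefficients of $Y(e,z)$ lie in every prime ideal of $R$. They are therefore nilpotent, and $e(0)^mv=0$ for some $m$. The same argument applies to $f(0)$.

Hence $\exp(e(0))\exp(-f(0))\exp(e(0))$ is an automorphism of $V$. It fixes the vectors of $H_V$ orthogonal to $r$, and its three factors send
\[
r\ \mapsto\ r-2e\ \mapsto\ -r-2e\ \mapsto\ -r.\qedhere
\]
\end{proof}

\subsection{Lifting isometries}\label{sub_lift}
A lattice need not contain any root, but we can supply roots by enlarging it.

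\begin{lem}\label{stable}
Let $N$ be a non-degenerate even lattice, and let $g\in\Aut N$ act trivially on $N^\vee/N$. Then there are a non-degenerate even lattice $K$ and a product of reflections in roots of $N\oplus K$ whose restriction to $N$ is $g$.
\end{lem}

\begin{proof}
Let $n$ be the rank of $N$; the lattice $K$ is chosen below. For two $n$-tuples in $N^\vee\oplus K$, write $(y_i)\to(z_i)$ if
\[
y_i-z_i\in N\oplus K,\qquad (y_i,y_j)=(z_i,z_j)=(y_i,z_j)+\delta_{ij}\qquad\text{for all }i,j.
\]
In this case $r_i=y_i-z_i$ satisfies $(r_i,y_j)=\delta_{ij}=-(r_i,z_j)$. Thus the $r_i$ are mutually orthogonal roots, and $s_{r_1}\cdots s_{r_n}$ maps each $y_i$ to $z_i$.

Let $(a_i)$ be a basis of $N$, let $(x_i)$ be the dual basis of $N^\vee$, and put $b_i=x_i-a_i$. It suffices to find $K$ and $k_i,l_i\in K$ such that
\[
(x_i)\ \to\ (b_i+k_i)\ \to\ (gb_i+l_i)\ \to\ (gx_i).
\]
The vectors $x_i,b_i,gb_i,gx_i\in N^\vee$ are congruent modulo $N$, and $(x_i,b_j)=(x_i,x_j)-\delta_{ij}$. So the only conditions to be met are
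\begin{align*}
(k_i,k_j)=(l_i,l_j)&=(x_i,x_j)-(b_i,b_j)=2\delta_{ij}-(a_i,a_j),\\
(k_i,l_j)&=(x_i,x_j)-(b_i,gb_j)-\delta_{ij}.
\end{align*}
By the same congruences, the numbers in the second line are integers. We have therefore prescribed for the $2n$ vectors $k_i,l_i$ an integral symmetric Gram matrix $B$ with even diagonal. Take for them the first $2n$ basis vectors of the lattice $K$ with Gram matrix
$\left(\begin{smallmatrix}B&I\\ I&0\end{smallmatrix}\right)$.
\end{proof}

For $N\subset H_V$, let $N^\perp$ be its orthogonal complement in $H_V$. If $N$ is a non-degenerate lattice, then $H_V=\C N\oplus N^\perp$. Combining the last two lemmas, we obtain:

\begin{thm}\label{lift}
Let $V$ be a good VH pair and $N\subset L_V$ a non-degenerate lattice. If $g\in\Aut N$ acts trivially on $N^\vee/N$, then the VH pair $V$ has an automorphism which equals $g$ on $N$ and the identity on $N^\perp$.
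\end{thm}

\begin{proof}
Take $K$ and the reflections from Lemma \ref{stable}. By Lemmas \ref{tensor} and \ref{reflection}, they lift to automorphisms of $V\otimes V_K$. The product of the lifts equals $g$ on $N$ and fixes $N^\perp\subset H_V$ pointwise. Since it preserves $N\oplus K$ and $N$, it preserves $K$. Hence it restricts to an automorphism of $C_{V\otimes V_K}(K)=V$.
\end{proof}

\begin{cor}\label{finite}
If $V$ is good and $L_V$ is a non-degenerate lattice, then $[\Aut L_V:G_V]$ is finite.
\end{cor}

\begin{proof}
The group $G_V$ contains the kernel of the action of $\Aut L_V$ on the finite group $L_V^\vee/L_V$.
\end{proof}

\section{Genera of VH pairs and the mass formula}\label{sec_genus}

For a good VH pair $V$, put $\Vt=V\otimes V_\tw$. The {\it genus} of $V$ is the set $\gen(V)$ of isomorphism classes of good VH pairs $W$ such that $\Wt\cong\Vt$ as VH pairs. We construct its members in Section \ref{sub_coset} and count them in Section \ref{sub_mass}.

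\subsection{Coset constructions}\label{sub_coset}

\begin{prop}\label{split}
Let $U$ be a good VH pair and $\iota:\tw\to L_U$ an isometric embedding with image $S$. Put $W=C_U(S)$ and $H_W=S^\perp$. Then $W$ is a good VH pair with $L_W=L_U\cap S^\perp$, and there is an isomorphism of VH pairs $U\to\Wt$ which equals $\iota^{-1}$ on $S$ and the identity on $S^\perp$.
\end{prop}

\begin{proof}
The subspace $S^\perp$ is non-degenerate and lies in $W$, so $W$ is a VH pair. The lattice $N=S\oplus\tw\subset L_{U\otimes V_\tw}$ is unimodular. Hence Theorem \ref{lift} applies to its isometry $\iota(x)+y\mapsto\iota(y)+x$, where $x,y\in\tw$. The resulting automorphism $\sigma$ of $U\otimes V_\tw$ exchanges $\tw$ and $S$, so it maps
\[
C_{U\otimes V_\tw}(\tw)=U\qquad\text{onto}\qquad C_{U\otimes V_\tw}(S)=W\otimes V_\tw.
\]
It acts on $H_U=S^\perp\oplus\C S$ as stated, and so $\sigma|_U$ is an isomorphism of VH pairs. By Lemma \ref{tensor}, $W$ is good and $\sigma(L_U)=L_W\oplus\tw$, which gives $L_W=L_U\cap S^\perp$.
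\end{proof}

\subsection{Mass formula}\label{sub_mass}
Let $M$ be a lattice. An {\it $M$-marking} of a good VH pair $W$ is an isomorphism of lattices $\phi:L_W\to M$. An isomorphism of marked pairs $(W,\phi)\to(W',\phi')$ is an isomorphism of VH pairs $F:W\to W'$ such that $\phi'\circ F=\phi$ on $L_W$. If $L_W\cong M$, then $\Aut L_W$ permutes the markings of $W$ simply transitively, and two markings are isomorphic exactly when they lie in one $G_W$-orbit. Thus $W$ has $[\Aut L_W:G_W]$ markings up to isomorphism.

\begin{prop}\label{count}
Let $V$ be a good VH pair and $M$ a lattice with $M\oplus\tw\cong L_\Vt$. Then
\[
\sum_{W\in\gen(V),\ L_W\cong M}[\Aut L_W:G_W]=[\Aut L_\Vt:G_\Vt].
\]
\end{prop}

\begin{proof}
The left side counts the isomorphism classes of $M$-marked pairs $(W,\phi)$ with $\Wt\cong\Vt$. The right side counts those of $(M\oplus\tw)$-marked pairs $(U,\psi)$ with $U\cong\Vt$. We show that
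\[
(W,\phi)\longmapsto(\Wt,\phi\oplus\id)
\]
is a bijection between them.

An isomorphism $(\Wt,\phi\oplus\id)\to(\Wt',\phi'\oplus\id)$ is the identity on $\tw$. It therefore maps $H_W=\tw^\perp$ onto $H_{W'}$ and, by \eqref{cancel}, $W$ onto $W'$. Its restriction is an isomorphism $(W,\phi)\to(W',\phi')$, so the map is injective.

Given $(U,\psi)$, apply Proposition \ref{split} with $\iota=\psi^{-1}|_\tw$. We obtain a good VH pair $W$ with $L_W=\psi^{-1}(M)$ and an isomorphism $(U,\psi)\to(\Wt,\psi|_{L_W}\oplus\id)$. So the map is surjective.
\end{proof}

Summing over $M$ gives the main theorem:

\begin{thm}\label{mass}
Let $V$ be a good VH pair such that $L_V$ is positive-definite. Then the set $\gen(V)$ and the index $[\Aut(L_V\oplus\tw):G_\Vt]$ are finite, and
\[
\sum_{W\in\gen(V)}\frac1{|G_W|}=\mass(L_V)\,[\Aut(L_V\oplus\tw):G_\Vt].
\]
\end{thm}

\begin{proof}
By Lemma \ref{tensor}, $L_\Vt=L_V\oplus\tw$. Hence the index is a finite number $d$ by Corollary \ref{finite}. For $W\in\gen(V)$ we have $L_W\oplus\tw\cong L_V\oplus\tw$, so $L_W\in\gen(L_V)$ by \eqref{genus}. Conversely, by \eqref{genus}, Proposition \ref{count} applies to every $M\in\gen(L_V)$. It shows that at most $d$ members of $\gen(V)$ have maximal lattice isomorphic to $M$ and, after division by $|\Aut M|$, that
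\[
\sum_{W\in\gen(V),\ L_W\cong M}\frac1{|G_W|}=\frac d{|\Aut M|}.
\]
Now add these equations over the finite set $\gen(L_V)$.
\end{proof}

\section{VH pairs with a conformal vector}

In this section we check that the construction respects conformal vectors (compare \cite[Section 5]{Mo}). A {\it conformal VH pair} is a good VH pair $V$ with a vector $\omega_V$ whose modes $L(n)=\omega_V(n+1)$ satisfy the Virasoro relations and the following conditions: $L(-1)=T$, the operator $L(0)$ is semisimple with integer eigenvalues, and $L(n)h=\delta_{n,0}h$ for $h\in H_V$, $n\ge0$.

For a non-degenerate even lattice $K$, put $\omega_K=\frac12\sum_jh_j(-1)h_j$, where $\{h_j\}$ is any orthonormal basis of $\C\otimes K$. We give $V\otimes V_K$ the conformal vector $\omega_V+\omega_K$.

\begin{thm}
Theorem \ref{mass} also holds for conformal VH pairs, when the genus and the groups $G_W$ and $G_\Vt$ are defined by isomorphisms which preserve the conformal vectors.
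\end{thm}

\begin{proof}
Let $r,e,f$ be as in Lemma \ref{reflection}, and write $\omega=\omega_V$. By \eqref{skew}, $r(n)\omega=\delta_{n,1}r$ and $e(n)r=-2\delta_{n,0}e$ for $n\ge0$. Hence \eqref{ode} gives
\[
-(n+1)e(n)\omega=\sum_{i\ge1}r(-i)e(n+i)\omega-2\delta_{n,1}e\qquad(n\ge1).
\]
By descending induction, $e(n)\omega=\delta_{n,1}e$ for $n\ge1$. Now \eqref{skew} yields $Te=\omega(0)e=-e(0)\omega+Te$, so $e(0)\omega=0$. Likewise $f(0)\omega=0$. Thus the lifted reflections fix the conformal vector.

In the proof of Theorem \ref{lift}, their product preserves $K$. It therefore fixes both $\omega_V+\omega_K$ and $\omega_K$, hence $\omega_V$. In Proposition \ref{split}, the vector $\omega_W=\omega_U-\omega_S$ lies in $W$, since $h(n)\omega_U=\delta_{n,1}h=h(n)\omega_S$ for $h\in S$ and $n\ge0$. It makes $W$ a conformal VH pair, because its modes commute with those of $\omega_S$ and $\omega_S(n)W=0$ for $n\ge0$. The automorphism $\sigma$ fixes $\omega_U+\omega_\tw$ and sends $\omega_\tw$ to $\omega_S$, so $\sigma(\omega_U)=\omega_W+\omega_\tw$.

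Finally, a conformal isomorphism $\Wt\to\Wt'$ which is the identity on $\tw$ fixes $\omega_\tw$, and so sends $\omega_W$ to $\omega_{W'}$. Hence Section \ref{sub_mass} applies without change.
\end{proof}

\end{document}
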